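# A short proof of the Heier–Lu–Wong theorem without bend-and-break

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heier, Lu and Wong proved that a projective manifold with a Kähler metric of semi-negative holomorphic sectional curvature has nef canonical bundle, and they bounded its numerical and nef dimensions from below. The deep step is nefness. We prove that step by a short induction, using Serre vanishing and Riemann–Roch on a curve, and then give a complete proof of the whole theorem.

## 1. Introduction

### The theorem

Let $M$ be a connected complex projective manifold of dimension $n\ge1$ with a Kähler form $\omega$. Write $R$ for the curvature tensor and $H(v)=R(v,\bar v,v,\bar v)/|v|^4$ for the holomorphic sectional curvature. Let $\eta(x)$ be the largest dimension of a complex subspace of $T_xM$ on whose nonzero vectors $H$ vanishes, and put
$$r_M=n-\min_{x\in M}\eta(x).$$

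Suppose $K_M$ is nef, that is, of nonnegative degree on every curve. The *numerical dimension* $\nu(M)$ is the largest $j$ with $c_1(K_M)^j\ne0$ in real cohomology.

The *nef dimension* $n(M)$ is the dimension of the base of the nef reduction $\varphi:M\dashrightarrow Y$ of [Ts, BCE]. This is the birationally unique dominant rational map with connected fibres such that:

- $\varphi$ restricts to a proper morphism between dense Zariski open sets;
- $K_M$ is numerically trivial on the general fibre;
- $K_M$ is positive on every non-contracted curve through a very general point.

We use the nef reduction only as the definition of $n(M)$.

**Theorem** (Heier–Lu–Wong [HLW, Theorem 1.4]). *Assume $H\le0$. Then $M$ contains no rational curves and $K_M$ is nef. If $H\equiv0$, then $M$ has a finite unramified covering by an abelian variety. If $H\not\equiv0$, then*
$$\nu(M)>0\qquad\text{and}\qquad n(M)\ge r_M\ge1 .$$

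### Previous proofs

All assertions other than nefness follow quickly from classical differential geometry. For nefness, the known routes are these.

1. Heier, Lu and Wong quote Mori's theorem [M1, M2] that a projective manifold without rational curves has nef canonical bundle. Mori's proof uses deformation theory of morphisms, bend-and-break, reduction modulo $p$, Frobenius, and a boundedness argument to return to characteristic zero.
2. Tosatti and Yang [TY], building on Wu and Yau [WY], use the existence theory and a priori estimates for complex Monge–Ampère equations. Nomura [No] uses the Kähler–Ricci flow instead.
3. Li, Sun, Wang and Zhou [LSWZ] produce rational curves from a variational problem for holomorphic discs. They need Gromov compactness, boundary regularity and deformation theory of Sobolev discs. See also [DGX] for the Fano case.
4. Guo and Xie [GX] prove Mori's theorem in characteristic zero using jets. They form a weighted projective bundle of jets and compute its tautological self-intersection by two flat degenerations. Kleiman's theorem on nef divisors then gives a negative curve in this bundle. After a finite covering, they lift that curve to a family of jets parametrized by a positive line bundle, and this family yields rational curves.

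Each of these works proves more than is needed here. In particular, routes 2 and 3 apply to all compact Kähler manifolds.

### What is new

The new contribution is the proof of nefness in Section 2, which builds on route 4. From [GX] I take the jets of the affine cone based along a curve, the observation that a jet of low polynomial degree is an actual curve in the cone, and the role of the harmonic series. The filtration of jet differentials and the harmonic sum go back to Green–Griffiths [GG] and Demailly [De].

The new step is the vanishing statement (3) below for vector bundles on the original curve, together with the summation of the resulting Riemann–Roch inequalities. This removes the weighted projective bundle, its intersection theory, both degenerations, Kleiman's theorem, the covering and the lifting. None of the machinery of routes 1–3 is used.

Section 3 treats the remaining assertions. The flat case and the dimension bounds follow the ideas of [HLW], and I claim no novelty in that section. It is written out in full, so no result of [HLW] or [GX] is assumed.

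### Results used

Besides basic facts such as the Nullstellensatz, generic smoothness and the Gauss equation, we use four classical results.

- **Serre vanishing** [Ha, III.5.2–5.3]. If $X$ is projective over a noetherian ring, $A$ is ample and $\mathcal F$ is coherent, then $H^1(X,\mathcal F\otimes A^\ell)=0$ for all large $\ell$.
- **Riemann–Roch.** A vector bundle $V$ on a smooth projective curve of genus $g$ satisfies $h^0(V)-h^1(V)=\deg V+(1-g)\operatorname{rk}V$.
- **Numerical triviality** [La, Remark 1.1.20]. A numerically trivial line bundle on a projective manifold has zero real first Chern class.
- **Bieberbach's theorem** [Bi]. In a discrete cocompact group of Euclidean isometries, the translations form a lattice of finite index.

The last two are used only in Section 3, and the original proof relies on them as well.

## 2. Nefness

**Proposition** (Mori). *If a projective manifold $M$ contains no rational curves, then $K_M$ is nef.*

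*Proof.* Embed $M$ in $\mathbb P^N$. Choose generators $G$ of its homogeneous ideal, all of degree at most $d$, where $d\ge2$. Let $f:C\to M$ be a nonconstant map from a smooth connected projective curve of genus $g$, and put
$$A=f^*\mathcal O(1),\qquad a=\deg A>0,\qquad \kappa=\deg f^*K_M .$$
We must show that $\kappa\ge0$. The homogeneous coordinates give a nowhere vanishing section $s$ of $A^{\oplus(N+1)}$. Fix an integer $e\ge1$ and set $k=de$.

**Step 1. The jet algebra.** Let $\pi:J\to C$ be the scheme of tuples $(v_1,\dots,v_k)$ of vectors in a fibre of $A^{\oplus(N+1)}$ such that
$$G(s+v_1t+\dots+v_kt^k)\equiv0\pmod{t^{k+1}}\qquad\text{for all }G. \tag{1}$$
After a local trivialization of $A$, these are the $k$-jets, based at $s$, of the affine cone over $M$. Giving $v_q$ weight $q$ defines a grading
$$S:=\pi_*\mathcal O_J=\bigoplus_{m\ge0}S_m .$$

Away from its vertex the cone is smooth of dimension $n+1$, so locally $n+1$ of the ambient coordinates are étale coordinates on it. A based jet is specified, freely and uniquely, by the Taylor coefficients of these coordinates. Hence $S$ is locally a polynomial algebra over $\mathcal O_C$, with $n+1$ variables of each weight $1,\dots,k$. In particular, each $S_m$ is a vector bundle.

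The linear parts of the equations (1) are $dG_s(v_q)=0$. For each $q$ they define the same subbundle $T\subset A^{\oplus(N+1)}$, which lies in the Euler sequence
$$0\to\mathcal O_C\xrightarrow{\ s\ }T\to f^*T_M\to0 .$$
So $E=T^*$ has rank $n+1$ and degree $\kappa$.

Let $\mathfrak m=\bigoplus_{m>0}S_m$. Then $\mathfrak m/\mathfrak m^2$ consists of one copy of $E$ in each weight $1,\dots,k$, and $\operatorname{gr}_{\mathfrak m}S=\operatorname{Sym}(\mathfrak m/\mathfrak m^2)$. Thus $S_m$ has a finite filtration with associated graded bundle
$$\bigoplus_{j_1+2j_2+\dots+kj_k=m}\operatorname{Sym}^{j_1}E\otimes\dots\otimes\operatorname{Sym}^{j_k}E . \tag{2}$$

**Step 2. Vanishing.** We claim that there is an integer $b$, independent of $m$, such that
$$H^1(C,S_m\otimes A^\ell)=0\qquad\text{for all integers }\ell\ge b+m/e. \tag{3}$$

Let $Z\subset J$ be the closed subscheme $v_{e+1}=\dots=v_k=0$, and write $\pi_*\mathcal O_Z=\bigoplus_m Q_m$. A closed point of $Z$ is a polynomial
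$$\gamma(t)=s+v_1t+\dots+v_et^e .$$
Each $G(\gamma(t))$ has degree at most $de=k$, so it vanishes identically by (1). Therefore $t\mapsto[\gamma(t)]$ is a rational map $\mathbb P^1\dashrightarrow M$. By hypothesis it is constant, which means that every $v_q$ is a scalar multiple of $s$. Conversely, all such tuples satisfy (1). Hence, over $C$,
$$Z_{\rm red}\cong C\times\mathbb A^e .$$

The powers of the nilradical give a finite filtration of $\mathcal O_Z$ whose quotients are coherent sheaves on $C\times\mathbb A^e$. This variety is projective over $\mathbb A^e$, and the pullback of $A$ to it is ample. Serre vanishing therefore gives $b$ with $H^1(Z,\pi^*A^\ell)=0$ for all $\ell\ge b$. Since $\pi$ is affine,
$$H^1(C,Q_m\otimes A^\ell)=0\qquad\text{for all }m\text{ and all }\ell\ge b. \tag{4}$$

Put $S_m=0$ for $m<0$. Multiplication by the coordinates of $v_{e+1},\dots,v_k$ gives an exact sequence
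$$\bigoplus_{e<q\le k}\bigl(S_{m-q}\otimes A^{\ell-1}\bigr)^{\oplus(N+1)}\longrightarrow S_m\otimes A^\ell\longrightarrow Q_m\otimes A^\ell\longrightarrow0 .$$
Let $m\ge0$ and $\ell\ge b+m/e$. For $q>e$ we have $\ell-1\ge b+(m-q)/e$, so the left term has no $H^1$ by induction on $m$. The right term has no $H^1$ by (4). On a curve $H^1$ is right exact, so the middle term has no $H^1$ either. This proves (3).

**Step 3. Summation.** Write $\rho_m=\operatorname{rk}S_m$ and $\delta_m=\deg S_m$. Take $\ell=b+\lceil m/e\rceil$. By (3) and Riemann–Roch, $\delta_m+(\ell a+1-g)\rho_m\ge0$. Hence
$$\delta_m+\frac ae\,m\rho_m+c\,\rho_m\ge0, \tag{5}$$
where $c=(b+1)a+1$ does not depend on $m$.

The bundle $\operatorname{Sym}^jE$ has rank $\binom{n+j}{n}$ and degree $\frac{j\kappa}{n+1}\binom{n+j}{n}$. Therefore
$$\sum_j\operatorname{rk}(\operatorname{Sym}^jE)\,y^j=\frac1{(1-y)^{n+1}},\qquad
\sum_j\deg(\operatorname{Sym}^jE)\,y^j=\frac{\kappa y}{(1-y)^{n+2}} .$$
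Put $P(x)=\prod_{q=1}^k(1-x^q)^{-(n+1)}$ for $0<x<1$. From (2) and the rule $\deg(V\otimes W)=\deg V\operatorname{rk}W+\operatorname{rk}V\deg W$, we get
$$\sum_m\rho_mx^m=P(x),\qquad \sum_m\delta_mx^m=\kappa P(x)\sum_{q=1}^k\frac{x^q}{1-x^q} .$$
Also $\sum_m m\rho_mx^m=xP'(x)$. Multiply (5) by $x^m$, sum over $m$, and divide by $P(x)$:
$$\kappa\sum_{q=1}^k\frac{x^q}{1-x^q}+\frac{(n+1)a}{e}\sum_{q=1}^k\frac{q\,x^q}{1-x^q}+c\ \ge\ 0 .$$
Now multiply by $1-x$ and let $x\to1$. The term $c$ disappears, and $(1-x)x^q/(1-x^q)\to1/q$. Since $k=de$, we obtain
$$\kappa\Bigl(1+\frac12+\dots+\frac1{de}\Bigr)+(n+1)\,ad\ \ge\ 0 .$$
This holds for every $e\ge1$, while $\kappa,n,a,d$ do not depend on $e$. The harmonic series diverges, so $\kappa\ge0$. ∎

## 3. Proof of the theorem

Assume $H\le0$ from now on.

### No rational curves, and nefness

Let $f:\mathbb P^1\to M$ be holomorphic, and put $u(z)=|f'(z)|^2$ for $z\in\mathbb C$. In normal coordinates at $f(z)$ one computes
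$$\frac{\partial^2u}{\partial z\,\partial\bar z}=|\nabla_zf'|^2-R(f',\overline{f'},f',\overline{f'})\ge0 .$$
So $u$ is subharmonic. Since $f$ is holomorphic at infinity, $u=O(|z|^{-4})$. The maximum principle gives $u\equiv0$, so $f$ is constant. By the Proposition, $K_M$ is nef.

### The case $H\equiv0$

The Kähler curvature tensor $R_{i\bar jk\bar l}$ is symmetric in $i,k$ and in $j,l$. It is therefore determined by the polynomial $R(v,\bar v,v,\bar v)$, so $H\equiv0$ implies $R\equiv0$.

The universal cover of $M$ is then Euclidean $\mathbb C^n$, and the deck group is a discrete cocompact group of holomorphic isometries. By Bieberbach's theorem its translations form a lattice $\Lambda$ of finite index. Thus $\mathbb C^n/\Lambda\to M$ is a finite unramified covering. A positive line bundle on $M$ pulls back to a positive line bundle on this torus, which is therefore an abelian variety.

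### The case $H\not\equiv0$

**Lemma.** *Let $F\subset M$ be a compact complex submanifold of dimension $p\ge1$ with $c_1(F)=0$ in real cohomology. Then $H$ vanishes on all nonzero vectors tangent to $F$.*

*Proof.* Give $F$ the induced Kähler metric, with curvature tensor $R^F$ and holomorphic sectional curvature $H_F$. The Gauss equation gives
$$H_F\le H|_{TF}\le0 .$$

We use Berger's averaging argument [Be]. On the unit sphere of $\mathbb C^p$, the mean of $v_i\bar v_jv_k\bar v_l$ is $(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj})/(p(p+1))$. By the Kähler symmetries, the mean of $H_F$ over the unit sphere of $T_xF$ is therefore $2\sigma(x)/(p(p+1))$. Here $\sigma=\sum_{i,j}R^F_{i\bar ij\bar j}$, computed in a unitary frame, is the scalar curvature.

The Ricci form of $F$ represents $2\pi c_1(F)$. So $\int_F\sigma\,\omega^p$ is a constant multiple of $\int_Fc_1(F)\wedge\omega^{p-1}$, which is zero. Thus the continuous function $H_F\le0$ has integral zero over the unit sphere bundle of $F$. Hence $H_F\equiv0$, and so $H|_{TF}\equiv0$. ∎

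Now assume $H\not\equiv0$. Then $\eta(x)<n$ at some point $x$, so $r_M\ge1$. The Lemma applied to $F=M$ shows that $c_1(K_M)\neq0$ in real cohomology, that is, $\nu(M)>0$.

Finally, put $p=n-n(M)$. The inequality $n(M)\ge r_M$ says that $\eta\ge p$ everywhere, so we may assume $p\ge1$. By generic smoothness, the nef reduction restricts to a smooth proper morphism $M^\circ\to Y^\circ$ between dense Zariski open sets, with $K_M$ numerically trivial on the fibres.

Each fibre $F$ has dimension $p$ and trivial normal bundle. Hence $K_F=K_M|_F$ is numerically trivial, and $c_1(F)=0$ in real cohomology. By the Lemma, $\eta\ge p$ on $M^\circ$.

The set $\{\eta\ge p\}$ is closed, because it is the image of a closed subset of the compact Grassmann bundle of $p$-planes in $TM$. It contains the dense set $M^\circ$, so it is all of $M$. Therefore
$$r_M\le n-p=n(M).$$
This completes the proof of the theorem. ∎
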